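\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title[Ratios of harmonic functions]{A short proof of the Harnack inequality for ratios of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov and Malinnikova showed that the ratio of two harmonic functions with a common zero set $Z$ in the unit ball of $\R^n$ obeys a Harnack inequality and Cauchy estimates of all orders, with constants determined by $Z$. We give a short self-contained proof. The main step, a bound for the growth of a harmonic function with prescribed signs, is read off from the orthogonality of spherical harmonics. No Harnack chains, Carleson estimates or \L ojasiewicz inequalities are used.
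\end{abstract}
\maketitle

\section{Introduction}
\subsection{Harmonic functions with common zeros}
Let $B_r$ be the ball of radius $r$ in $\R^n$ centered at the origin, and let $B=B_1$. For a proper subset $Z$ of $B$, denote by $H_Z$ the family of real-valued harmonic functions $u$ in $B$ whose zero set $Z(u)$ equals $Z$. When $Z$ is empty, the classical Harnack inequality controls the ratio of any two members of $H_Z$. Mangoubi \cite{M} found that in the plane such control persists for every $Z$, and conjectured the same in all dimensions. Logunov and Malinnikova proved in \cite{LM1} that the ratio is always real analytic, and settled the conjecture for $n=3$ in \cite{LM1} and for all $n$ in \cite{LM2}.

\subsection{Main result} We give a new proof of the main theorem of \cite{LM2}, including the analyticity of the ratio.

\begin{theorem}[Logunov, Malinnikova]\label{H}
If $u,v\in H_Z$, then $f=u/v$ extends to a real analytic function without zeros in $B$, and
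\[
\sup_{B_{1/2}}|D^\alpha f|\le \alpha!\,AR^{|\alpha|}\inf_{B_{1/2}}|f|\quad\text{for all }\alpha\in\Z_+^n,
\]
where the positive constants $A$ and $R$ depend only on $Z$.
\end{theorem}

The difficulty is to show that the zero set limits the growth of $u$. In \cite{LM2} this is done by building Harnack chains in the nodal domains, with the help of doubling constants and the \L ojasiewicz inequality, and then running an iteration of Carleson type. Lin and Lin \cite{LL} developed this method for equations with variable coefficients. The growth can also be bounded by the area of the nodal set \cite{LPS,W}, but that is a much deeper fact. The Schauder estimates of Vita \cite{V} bound the ratio by a norm of the numerator on a larger ball, so they do not by themselves give the Harnack inequality.

Our argument rests on one observation. Fix $w\in H_Z$. If $u$ has the same signs as $w$, then $|uw|=uw$, and the orthogonality of spherical harmonics gives
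\[
\int_B|u(rx)w(rx)|\,dx=\int_Bu(sx)\,w(tx)\,dx,\qquad st=r^2,\quad s<r<t<1.
\]
The left side is a weighted norm of $u$ on $B_r$, while the right side involves $u$ only on the smaller ball $B_s$. The growth of the unknown function $u$ has been moved to the fixed function $w$. The rest of the proof consists of the Weierstrass division theorem and a normal family argument.

The ingredients have a long history. The identity above, with $u=w$, is a textbook exercise, see the problems to Chapter 2 of \cite{GT}. Testing a harmonic function against a \emph{polynomial} with the same signs is a classical device; see \cite{Ku}, and \cite{NPS} for trigonometric polynomials in the plane. Our point is that $w$ itself can serve as the test function, since it is harmonic in a larger ball. Lemma \ref{BC} is the local form of a theorem of Brelot and Choquet \cite{BC}; its use for division and for the strict minimum principle comes from \cite{Mur,LM1}. In Section \ref{se:div} we apply Murdoch's argument \cite{Mur} to a Weierstrass polynomial, which removes the formal series and coefficient estimates of \cite{LM1}. A division theorem was used in a similar way at quadratic singularities in \cite{G}. The final compactness step is in the spirit of \cite[Section 6]{LM2}.

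\subsection*{Structure of the paper}
Section \ref{se:tool} lists the standard facts that we need and two consequences of orthogonality. The growth bound is proved in Section \ref{se:key} and the division result in Section \ref{se:div}. They are combined in Section \ref{se:proof}, which ends with a remark on the uniformity of the constants.

\section{Toolbox}\label{se:tool}
\subsection{Classical facts}
We write $\|u\|_r=\sup_{B_r}|u|$. The balls with center $x$ and radius $\rho$ in $\R^n$ and in $\C^n$ are $B_\rho(x)$ and $\BB_\rho(x)$. The following facts can be found in \cite[Chapters 1, 2, 5]{ABR} and \cite[Chapter 2]{GT}.
\begin{itemize}
\item {\it Cauchy estimates.} If $u$ is harmonic in $B_\rho(x)$, then
\begin{equation}\label{eq:cauchy}
|D^\alpha u(x)|\le \frac{C_{n,\alpha}}{\rho^{n+|\alpha|}}\int_{B_\rho(x)}|u|,\qquad |\nabla u(x)|\le\frac n\rho\sup_{B_\rho(x)}|u|.
\end{equation}
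\item {\it Complex extension.} A bounded harmonic function $u$ in $B_\rho(x)$ extends holomorphically to $\BB_{c_n\rho}(x)$, where $0<c_n<1$. The extension, also denoted by $u$, is bounded by $C_n\sup_{B_\rho(x)}|u|$.
\item {\it Orthogonality.} A homogeneous harmonic polynomial is orthogonal in $L^2(B)$ to all polynomials of lower degree. A harmonic function in $B$ is the sum of a series of homogeneous harmonic polynomials that converges uniformly on compact subsets of $B$.
\end{itemize}

\subsection{Two consequences of orthogonality}
\begin{lemma}\label{shift}
Let $u$ and $w$ be harmonic in $B$. For $s,t\in(0,1)$ the integral $\int_Bu(sx)w(tx)\,dx$ depends only on the product $st$.
\end{lemma}
\begin{proof}
Expand $u=\sum u_j$ and $w=\sum w_j$, where $u_j$ and $w_j$ are homogeneous harmonic polynomials of degree $j$. The integral equals $\sum_j(st)^j\int_Bu_jw_j$.
\end{proof}

\begin{lemma}[Brelot, Choquet]\label{BC}
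Let $u\not\equiv0$ be harmonic near a point $a$. If $u=gh$ near $a$, where $g$ and $h$ are real analytic and $g\ge0$, then $g(a)>0$.
\end{lemma}
\begin{proof}
Let $a=0$, and let $u^*,g^*,h^*$ be the first non-zero homogeneous terms in the Taylor series of $u,g,h$. Then $u^*$ is harmonic, $u^*=g^*h^*$ and $g^*\ge0$. Hence $\int_Bu^*h^*=\int_Bg^*(h^*)^2>0$. By orthogonality $\deg h^*\ge\deg u^*$, so $g^*$ is a non-zero constant.
\end{proof}

\section{Key estimate}\label{se:key}
Throughout this section $w\not\equiv0$ is a fixed harmonic function in $B$, and the constants depend only on $w$.

\begin{prop}\label{key}
There is a constant $C$ such that $\|u\|_{3/4}\le C\|u\|_{2/3}$ for every harmonic function $u$ in $B$ with $uw\ge0$.
\end{prop}

We first check that the weight $|w|$ does no harm. The proof is the usual choice of a point where a weighted maximum is attained.

\begin{lemma}\label{weight}
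There is a constant $C$ such that $\|u\|_{3/4}\le C\int_{B_{4/5}}|uw|$ for every harmonic function $u$ in $B$.
\end{lemma}
\begin{proof}
The function $w$ has no zeros of infinite order. By compactness, there are $k$ and $c>0$ such that
\begin{equation}\label{eq:order}
\max_{|\alpha|\le k}|D^\alpha w(x)|\ge c\quad\text{for all }x\in\overline B_{4/5}.
\end{equation}
Put $\ell=n+k$. By \eqref{eq:cauchy}, $\int_{B_\rho(x)}|w|\ge c_1\rho^\ell$ for every ball $B_\rho(x)\subset B_{4/5}$.

We may assume that $u\not\equiv0$. Let $d(x)=4/5-|x|$, let $y$ be a point where $d^\ell|u|$ attains its maximum over $\overline B_{4/5}$, and put $\delta=d(y)>0$. In $B_{\delta/2}(y)$ we have $d\ge\delta/2$, hence $|u|\le2^\ell|u(y)|$. By \eqref{eq:cauchy}, $|\nabla u|\le 2^{\ell+2}n\delta^{-1}|u(y)|$ in $B_{\delta/4}(y)$. Therefore $|u|\ge|u(y)|/2$ in $B_{\theta\delta}(y)$, where $\theta=2^{-\ell-3}/n$. Since $d\ge1/20$ in $B_{3/4}$, we get
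\[
\int_{B_{4/5}}|uw|\ge\frac{c_1}2\,\theta^\ell\delta^\ell|u(y)|\ge\frac{c_1}2\Big(\frac\theta{20}\Big)^\ell\|u\|_{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We have $uw\ge0$ and $\frac45\cdot\frac45=\frac23\cdot\frac{24}{25}$. Thus, by Lemma \ref{shift},
\begin{align*}
\int_{B_{4/5}}|uw|&\le\int_Bu\big(\tfrac45x\big)\,w\big(\tfrac45x\big)\,dx\\
&=\int_Bu\big(\tfrac23x\big)\,w\big(\tfrac{24}{25}x\big)\,dx\le|B|\,\|w\|_{24/25}\,\|u\|_{2/3}.
\end{align*}
It remains to apply Lemma \ref{weight}.
\end{proof}

\section{Division by a harmonic function}\label{se:div}

\begin{prop}\label{div}
Let $w\not\equiv0$ be harmonic in a ball $\Omega\subset\R^n$ and let $a\in\Omega$. There are a neighborhood $P$ of $a$ in $\C^n$ and a constant $C$ with the following property. If $u$ is a bounded harmonic function in $\Omega$ that vanishes on $Z(w)$, then $u/w$ extends holomorphically to $P$ and $\sup_P|u/w|\le C\sup_\Omega|u|$.
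\end{prop}

\begin{proof}
Let $a=0$ and write $z=(z',t)\in\C^{n-1}\times\C$. After a rotation of $\R^n$ we may assume that $w(0,t)$ has a zero of finite order $k\ge0$ at $t=0$. Choose a small disc $\cD$ and then a small polydisc $P'$, both centered at the origin, so that
\[
w(0,t)\ne0\ \text{ for }t\in\overline\cD\setminus\{0\},\qquad |w|\ge\varepsilon>0\ \text{ on }P'\times\partial\cD.
\]
We take them so small that the closure of $P=P'\times\cD$ lies in a complex ball to which the harmonic functions in $\Omega$ extend, as in Section \ref{se:tool}. Let $\cO$ be the ring of holomorphic functions in $P'$ that are real at real points, and let $\K$ be its field of fractions.

The Weierstrass preparation and division theorems \cite[Section 6.1]{Ho} give
\begin{equation}\label{eq:W}
w=eW,\qquad u=hW+Q.
\end{equation}
Here $e$ and $h$ are holomorphic near $P'\times\overline\cD$ and $e$ has no zeros; $W\in\cO[t]$ is monic of degree $k$, and all its roots lie in $\cD$; $Q\in\cO[t]$ has degree less than $k$. (Explicitly, the power sums of the roots of $W(z',\cdot)$ and the remainder $Q(z',t)$ are
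\[
\frac1{2\pi i}\int_{\partial\cD}\zeta^j\,\frac{\partial_tw(z',\zeta)}{w(z',\zeta)}\,d\zeta,\qquad
\frac1{2\pi i}\int_{\partial\cD}\frac{u(z',\zeta)}{W(z',\zeta)}\,\frac{W(z',\zeta)-W(z',t)}{\zeta-t}\,d\zeta.
\]
They are real for real $z'$ and $t$, because $\cD$ is symmetric about the real axis.)

It suffices to prove that $Q=0$. Indeed, then $u/w=h/e$ is holomorphic near $P'\times\overline\cD$. It is bounded by $\varepsilon^{-1}C_n\sup_\Omega|u|$ on $P'\times\partial\cD$, and hence in $P$ by the maximum principle in $t$.

\smallskip
{\it Step 1. Every monic factor $S\in\K[t]$ of $W$ of positive degree belongs to $\cO[t]$ and is negative at some real point.}

Write $W=ST$. Off the zero set of a common denominator, the roots of $S(z',\cdot)$ and $T(z',\cdot)$ lie in $\cD$, so the coefficients of $S$ and $T$ are bounded. By Riemann's theorem on removable singularities, $S,T\in\cO[t]$. Since $W(0,t)=t^k$, we have $S(0,0)=0$. As $w=S\cdot(eT)$, Lemma \ref{BC} shows that $S$ cannot be non-negative at all real points.

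\smallskip
{\it Step 2. The remainder $Q$ is zero.}

A square is non-negative at real points. So, by Step 1, $W$ is a product of \emph{distinct} monic irreducible polynomials in $\K[t]$. Suppose that one of them, $S$, does not divide $Q$. Then $S$ and $Q$ are coprime, and after clearing denominators
\[
\lambda S+\mu Q=\varphi,\qquad \lambda,\mu\in\cO[t],\quad 0\ne\varphi\in\cO.
\]
The polynomial $S$ is monic and negative at some real point. Hence $S(x',\cdot)$ has a real root $t$ for each $x'$ in a non-empty open subset of $P'\cap\R^{n-1}$. This root lies in $\cD$, so $(x',t)$ is a real zero of $W$ and of $w$, and therefore of $u$. By \eqref{eq:W}, $Q(x',t)=0$, whence $\varphi(x')=0$. Thus $\varphi$ vanishes on an open subset of $\R^{n-1}$ and $\varphi=0$, a contradiction. So $W$ divides $Q$, and $Q=0$ because $\deg Q<k$.
\end{proof}

\section{The Harnack inequality}\label{se:proof}
\subsection{Proof of Theorem \ref{H}}
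Fix $w\in H_Z$. For $u\in H_Z$, Proposition \ref{div} shows that both $g_u=u/w$ and $w/u$ extend real analytically to $B$. Their product is $1$, so $g_u$ has no zeros and keeps its sign. This gives the first assertion, since $f=g_u/g_v$. The inequality to be proved is unchanged when $u$ and $v$ are multiplied by non-zero constants, so we may assume that they belong to
\[
\cF=\{u\in H_Z:\ g_u>0,\ \|u\|_{2/3}=1\}.
\]

By Proposition \ref{key}, the family $\cF$ is uniformly bounded in $B_{3/4}$. We apply Proposition \ref{div} with $\Omega=B_{3/4}$ and cover $\overline B_{1/2}$ by finitely many of the neighborhoods $P$. This yields $\rho,M>0$ such that $g_u$ is holomorphic in $\BB_\rho(x)$ and
\begin{equation}\label{eq:up}
|g_u|\le M\ \text{ in }\BB_\rho(x)\qquad\text{for all }u\in\cF,\ x\in\overline B_{1/2}.
\end{equation}

We claim that there is $m>0$ such that
\begin{equation}\label{eq:low}
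g_u(x)\ge m\qquad\text{for all }u\in\cF,\ x\in\overline B_{1/2}.
\end{equation}
Otherwise $g_{u_i}(x_i)\to0$ for some $u_i\in\cF$ and $x_i\to x$ in $\overline B_{1/2}$. Passing to a subsequence, we have $u_i\to u$ locally uniformly in $B_{3/4}$ and $g_{u_i}\to g$ locally uniformly in $\BB_\rho(x)$. The function $u$ is harmonic and $\|u\|_{2/3}=1$, so it does not vanish identically near $x$. At real points near $x$ we have $u=gw$ and $g\ge0$, while $g(x)=0$. This contradicts Lemma \ref{BC}.

Now let $x\in B_{1/2}$. By \eqref{eq:up} and the Schwarz lemma, $|g_v(z)-g_v(x)|\le2M|z-x|/\rho$ in $\BB_\rho(x)$. By \eqref{eq:low}, it follows that $|g_v|\ge m/2$ in $\BB_{\rho_1}(x)$, where $\rho_1=m\rho/(4M)$. In this ball $f=g_u/g_v$ is holomorphic and bounded by $2M/m$. The Cauchy inequalities on the polydisc of radius $\rho_1/\sqrt n$, together with \eqref{eq:up} and \eqref{eq:low}, give
\[
|D^\alpha f(x)|\le\alpha!\,\frac{2M}m\Big(\frac{\sqrt n}{\rho_1}\Big)^{|\alpha|},\qquad \inf_{B_{1/2}}f\ge\frac mM.
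\]
The theorem follows with $A=2M^2/m^2$ and $R=\sqrt n/\rho_1$. \qed

\subsection{Concluding remarks}
Although Theorem \ref{H} does not require it, the proof is stable under perturbations of $w$.

\begin{prop}\label{stable}
Let non-zero harmonic functions $w_j$ converge to $w\not\equiv0$ locally uniformly in $B$. Then Theorem \ref{H} holds with the same $A$ and $R$ for all the sets $Z(w_j)$.
\end{prop}
\begin{proof}
It is enough to consider large $j$. The constant in Proposition \ref{key} is then uniform, since \eqref{eq:order} holds for $w_j$ with $c/2$ in place of $c$ and the norms $\|w_j\|_{24/25}$ are bounded.

In Proposition \ref{div}, with $\Omega=B_{3/4}$, we keep the set $P$ chosen for $w$. For large $j$ we have $|w_j|\ge\varepsilon/2$ on $P'\times\partial\cD$, and the integral formulas define polynomials $W_j$ of degree $k$ that converge to $W$. Only the negativity statement in Step 1 needs a new proof. If it failed for infinitely many $j$, we would have factorizations $W_j=S_jT_j$ into monic polynomials with uniformly bounded coefficients in $\cO$, where $S_j$ has positive degree and is non-negative at real points. By Montel's theorem $W$ would have such a factorization too, contrary to Step 1.

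Thus \eqref{eq:up} holds with the same $\rho$ and $M$ for all large $j$. In the proof of \eqref{eq:low} the denominators now vary with $i$. We pass to a subsequence along which they converge, and the rest of the argument is unchanged.
\end{proof}

By a normal family argument, $A$ and $R$ can therefore be chosen to depend only on $n$ and on an upper bound for $\|w\|_1/\|w\|_{1/2}$, where $w$ is any one bounded function in $H_Z$. Uniform H\"older and $C^{k,\alpha}$ estimates of this kind, for more general equations, are due to \cite{LL} and \cite{V}.

In the plane, Nadirashvili \cite{N} proved that a sequence of harmonic functions in a disc with a bounded number of nodal domains has a subsequence that, after multiplication by constants, converges locally uniformly to a non-zero function. Proposition \ref{stable}, applied to a finite chain of smaller discs, then also recovers the two-dimensional theorem of \cite{LM2}: on a given compact set, the constants depend only on the number of nodal domains.

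\end{document}
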